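\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Heavy-traffic limits of the GI/G/$s$ queue:\\ all limit laws and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scaled steady-state waiting time of a nearly critical queue is asymptotically exponential when variances are finite (Kingman, 1961), and can have other limits when tails are regularly varying (Boxma and Cohen, 1999). We replace these sufficient conditions by a complete classification. For the GI/G/$s$ queue with any fixed number of servers, assuming only finite means, we show that a heavy-traffic limit is either exponential or the supremum of a stable process with drift, and we determine the domain of attraction of each limit. In particular, Kingman's exponential law holds if and only if one explicit expectation tends to zero. For single-server queues whose input varies arbitrarily with the load, including nearly deterministic queues, we give necessary and sufficient conditions for the interchange of the heavy-traffic and steady-state limits, for an exponential limit, and for convergence of moments.
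\end{abstract}

\section{Introduction and results}\label{sec1}

The classical theory of sums of independent random variables lists all possible limit laws and says exactly which distributions are attracted to each of them. Heavy-traffic theory, which grew out of the work of F.~Pollaczek and J.F.C.~Kingman, asks the same questions about waiting times. In this paper we answer them for the GI/G/$s$ queue.

Let $U,V\ge0$ be independent, with $\E U=\E V=1$, and not both constant. The steady-state waiting time $W_\rho$ in the GI/G/1 queue with load $\rho<1$ satisfies
\begin{equation}\label{lindley}
W_\rho\eqd(W_\rho+V-U/\rho)^+ .
\end{equation}
Kingman \cite{K61,K62} proved that $(1-\rho)W_\rho$ has an exponential limit as $\rho\uparrow1$, and finite variances suffice for this; see also Prokhorov \cite{Pr} and \cite[Section X.7]{As}. K\"ollerstr\"om \cite{Ko} treated several servers. Boxma and Cohen \cite{BC} found other limits for a class of heavy-tailed distributions. Related results were obtained by Resnick and Samorodnitsky \cite{RS}, and Shneer and Wachtel \cite{SW} covered random walks attracted to any stable law of index in $(1,2]$; see \cite{KBZ} for L\'evy processes.

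Recent work has refined the exponential approximation under stronger moment conditions. Boon, Janssen and van Leeuwaarden \cite{BJL} use Pollaczek's integral to obtain error bounds and convergence of moments when the transforms of $U$ and $V$ are analytic at the origin. For Stein's method see \cite{GW,CMM}, and for transform methods in networks see \cite{VJHM}.

All these results start from an assumption on $U$ and $V$. We start from the conclusion, and ask when
\begin{equation}\label{problem}
W_\rho/\Delta(\rho)\Rightarrow L,\qquad\rho\uparrow1,
\end{equation}
for some $\Delta(\rho)>0$ and some finite $L$ with $P(L>0)>0$. For Poisson arrivals, the Pollaczek--Khinchine formula reduces this to geometric sums with a fixed summand, for which the answer goes back to Kovalenko and Gnedenko \cite{GK}. To our knowledge no answer has been given for general arrivals. The difficulty is that $W_\rho$ determines only one Wiener--Hopf factor of the input, and this factor changes with $\rho$ in an implicit way. Indeed, \eqref{problem} does not imply any limit theorem for sums of copies of $V-U$: in the GI/M/1 queue it holds for every $U$.

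\subsection{Load-dependent input and the interchange of limits}\label{sec11}

We also consider arbitrary sequences of single-server queues, such as the nearly deterministic queues of \cite{SiW,BJL}. For an integrable $X$ that is not identically zero, let $W(X)\in[0,\infty]$ be the all-time maximum of the random walk that starts at $0$ and has steps distributed as $X$. Scaling is absorbed in $X$, so that $W_\rho/\Delta\eqd W((V-U/\rho)/\Delta)$. With $\tau(y)=\max(-1,\min(y,1))$, set
\[
h(X)=\E\min(X^2,1),\qquad b(X)=\frac{\E\,\tau(X)}{h(X)},\qquad
\Lambda_X(dy)=\frac{\min(y^2,1)}{h(X)}P(X\in dy).
\]
Suppose that $b(X_n)\to b\in\mathbb R$ and that the probability measures $\Lambda_{X_n}$ converge weakly on $[-\infty,\infty]$ to a measure $\Lambda$ with no mass at $+\infty$. Put $\sigma^2=\Lambda\{0\}$ and $\Pi(dy)=\Lambda(dy)/\min(y^2,1)$ for $y\ne0$. We then write $X_n\leadsto Y$, where $Y$ is the L\'evy process with generator
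\begin{equation}\label{gen}
\A f(x)=bf'(x)+\tfrac12\sigma^2f''(x)+\int\big(f(x+y)-f(x)-\tau(y)f'(x)\big)\Pi(dy).
\end{equation}
An atom of $\Pi$ at $-\infty$ is allowed, and sends $Y$ to $-\infty$ at an exponential time. We write $\Pi^+(u)=\Pi(u,\infty)$ and $\Pi^-(u)=\Pi[-\infty,-u)$.

The relation $X_n\leadsto Y$ concerns bounded time intervals. The interchange-of-limits problem is to decide when it implies $W(X_n)\Rightarrow\sup_tY_t$; sufficient conditions can be found in \cite{SzW,CS}. The exact condition involves
\begin{equation}\label{Jdef}
D_X(y)=h(X)+\int_1^yP(X<-u)\,du,\qquad
J_p(X;K)=\E\Big[\frac{X^{p+1}}{D_X(X)};\,X>K\Big],
\end{equation}
where $y,K\ge1$ and $p\ge0$. The functional $J_0$ is a scale-dependent version of the integral in Erickson's test \cite{Er} for random walks without a mean.

\subsection{Main results}\label{sec12}

Let $W^{(s)}_\rho$ be the steady-state waiting time in the first-come-first-served queue with $s$ servers, interarrival times $U/\rho$ and service times $sV$, obtained as the limit from an empty system. Thus $W^{(1)}_\rho=W_\rho$. For $0<x\le y$, $K\ge1$ and $p\ge0$, let
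\begin{gather*}
H(x)=\E\min(U^2/x^2,1)+\E\min(V^2/x^2,1),\qquad
D(x,y)=xH(x)+\int_x^yP(U>u)\,du,\\
j_p(x;K)=x^{-p}\,\E\Big[\frac{V^{p+1}}{D(x,V)};\,V>Kx\Big].
\end{gather*}
For $1<\alpha<2$ and $r\ge0$, let $Z$ be the zero-mean stable process with $\Pi^+(u)=u^{-\alpha}$ and $\Pi^-(u)=ru^{-\alpha}$, and let $M_{\alpha,r}=\sup_{t\ge0}(Z_t-t)$. Our main result is the following.

\begin{thm}\label{thm1}
Fix $s\ge1$. There are $\Delta(\rho)>0$ and a finite $L$ with $P(L>0)>0$ such that $W^{(s)}_\rho/\Delta(\rho)\Rightarrow L$ as $\rho\uparrow1$ if and only if one of the following mutually exclusive conditions holds.
\begin{itemize}
\item[{\rm(K)}] $\displaystyle\E\Big[\frac{V}{D(x,V)};\,V>x\Big]\to0$ as $x\to\infty$.
\item[{\rm(S)}] $P(V>x)$ is regularly varying with index $-\alpha$ for some $\alpha\in(1,2)$, and $P(U>x)/P(V>x)\to r\in[0,\infty)$.
\end{itemize}
Under {\rm(K)}, $L$ is exponential. It has mean $1$ when $\Delta(\rho)$ is the largest root of
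\begin{equation}\label{lund}
\E\exp\Big(\frac{\min(V,\Delta)-U/\rho}{\Delta}\Big)=1 .
\end{equation}
Under {\rm(S)}, $L$ is distributed as a multiple of $M_{\alpha,r}$, and as $M_{\alpha,r}$ itself when $\Delta P(V>\Delta)\sim1-\rho$. No two of the laws $M_{\alpha,r}$ agree up to scale.
\end{thm}

The sufficiency of (S) is essentially known for one server \cite{BC,SW}. What is new is that there are no further limits, that (S) is necessary for a non-exponential limit, and the criterion (K) in both directions. Condition (K) asks for no regularity of either tail. It holds, for example, for every $U$ when $V$ has finite variance.

For general sequences we have the next three results. In all of them, $X_n$ is integrable with $\E X_n<0$, and $h_n=h(X_n)$.

\begin{thm}\label{thm2}
Let $L$ be finite with $P(L>0)>0$. Then $W(X_n)\Rightarrow L$ if and only if
\begin{equation}\label{J}
\lim_{K\to\infty}\limsup_{n\to\infty}J_0(X_n;K)=0
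\end{equation}
and every subsequence has a further subsequence along which $X_n\leadsto Y$ for some $Y$ with $\sup_tY_t\eqd L$.
\end{thm}

This leads to a counterpart of the Lindeberg--Feller theorem.

\begin{thm}\label{thm3}
$W(X_n)$ converges in distribution to the exponential law with mean $1$ if and only if
\begin{equation}\label{LF}
P(X_n>\eps)=o(h_n)\ \text{ for all }\eps>0,\qquad J_0(X_n;1)\to0,\qquad \E\,e^{\min(X_n,1)}=1+o(h_n).
\end{equation}
\end{thm}

\begin{thm}\label{thm4}
Suppose that $W(X_n)\Rightarrow L$ as in Theorem~\ref{thm2}, and let $p>0$. Then $\E\,W(X_n)^p\to\E L^p<\infty$ if and only if \eqref{J} holds with $J_p$ in place of $J_0$. In particular, under {\rm(K)} and \eqref{lund}, $\E(W_\rho/\Delta(\rho))^p\to\Gamma(p+1)$ if and only if $j_p(x;1)\to0$ as $x\to\infty$.
\end{thm}

The main step towards Theorem~\ref{thm1} is a rigidity argument. If \eqref{problem} holds, then small changes of $\rho$ show that, for every subsequential limit $Y$, the variables $\sup_t(Y_t-ct)$ have the same law up to scale for all $c\ge0$. We let $c\to\infty$, which is a light-traffic limit taken inside the heavy-traffic limit. To first order, this forces the positive jumps of $Y$ to be absent or to follow a power law. In the second case, the next order determines the negative jumps. For other results on recovering a process from one-sided information, see \cite{CD,Kw}; we do not use them.

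\subsection{Organization of the paper}

Section~\ref{sec2} collects estimates for the transform of $W(X)$ and identifies limits of tight sequences. Section~\ref{sec3} proves Theorem~\ref{thm2}. Section~\ref{sec4} proves Theorem~\ref{thm3} and the exponential case of Theorem~\ref{thm1} for one server, and Section~\ref{sec5} settles the non-exponential case. Section~\ref{sec6} passes to $s$ servers. Examples and conclusions are in Sections~\ref{sec7} and \ref{sec8}, and Theorem~\ref{thm4} is proved in Appendix~\ref{appA}.

\section{Preliminaries}\label{sec2}

The letter $C$ denotes a positive constant that may change from line to line, $f\asymp g$ means $g/C\le f\le Cg$, and $x^-=\max(-x,0)$. Since $P(X<-1)\le h(X)$, the function $y/D_X(y)$ is nondecreasing. The same is true of $y/D(x,y)$. Hence
\begin{equation}\label{Jlow}
J_0(X;K)\ge P(X>K)/h(X),\qquad j_0(x;K)\ge P(V>Kx)/H(x).
\end{equation}

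Let $\E X<0$, let $W=W(X)$ be independent of $X$, and let $I=(W+X)^-$ be the idle time. From $(W+X)^+\eqd W$ we get, for bounded $f$,
\begin{equation}\label{bal}
\E[f(W+X)-f(W)]=\E[f(-I)-f(0)].
\end{equation}
The function $R(y)=y/\E\min(I,y)$ is nondecreasing, and $R(y/2)\ge R(y)/2$.

\begin{lem}\label{ladder}
There is a finite measure $\mu$ on $(0,\infty)$ such that, for $\theta,x\ge0$,
\begin{gather}
\E\,e^{-\theta W}=\Big(1+\int(1-e^{-\theta u})\,\mu(du)\Big)^{-1},\label{transf}\\
\E[R(X-x);X>x]\le\mu(x,\infty)\le2\,\E[R(X-x);X>x].\label{mu}
\end{gather}
Moreover, with $m_X(y)=\E\min(X^-,y)$ and an absolute constant $C$,
\begin{gather}
P(W>0)\le2\,\E[X/m_X(X);X>0],\label{delay}\\
\E\min(I,y)\le C(1+|b(X)|)D_X(y),\qquad y\ge1.\label{idle}
\end{gather}
\end{lem}

\begin{proof}
Let $G_+$ be the defective law of the strict ascending ladder height, $G_-$ the law of the modulus of the weak descending ladder height, and $N_\pm$ their renewal measures. With $\pi_0=P(W=0)$, the Wiener--Hopf identities \cite[Chapter VIII]{As} say that $W$ has law $\pi_0N_+$, that $G_+$ has mass $1-\pi_0$, and that
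\[
G_+(x,\infty)=\int P(X>x+y)N_-(dy),\qquad
G_-(x,\infty)=\int P(X<-x-y)N_+(dy)=\frac{P(I>x)}{\pi_0}.
\]
So \eqref{transf} holds with $\mu=G_+/\pi_0$. Wald's identity for the ladder heights truncated at $y$ gives Erickson's inequality \cite{Er}
\[
y\le N_-[0,y)\int\min(u,y)\,G_-(du)\le2y .
\]
Thus $N_-[0,y)/\pi_0$ lies between $R(y)$ and $2R(y)$, and \eqref{mu} follows. Taking $x=0$ and using $\E\min(I,y)\ge\pi_0m_X(y)$ gives \eqref{delay}.

For $f=-\arctan$ we have $|f(x+y)-f(x)-\tau(y)f'(x)|\le C\min(y^2,1)$. Hence \eqref{bal} yields $\E\min(I,1)\le C(1+|b(X)|)h(X)$. Together with $P(I>u)\le P(X<-u)$, this is \eqref{idle}.
\end{proof}

By \eqref{transf}, $W$ is distributed as a compound Poisson process with L\'evy measure $\mu$, stopped at an independent exponential time of mean $1$. Considering the first jump larger than $K$, we obtain for $p\ge0$
\begin{equation}\label{firstjump}
\E[W^p;W>K]\ge\frac{1}{1+\mu(K,\infty)}\int_{(K,\infty)}u^p\,\mu(du).
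\end{equation}

Let $\mathcal F$ be the class of smooth $f$ that vanish on $(-\infty,0]$ and for which $f'$ has compact support in $(0,\infty)$. The convergence statement in the next lemma is close to the invariance principle of \cite{SzW}.

\begin{lem}\label{ident}
Let $\E X_n<0$, and let $W(X_n)$ be tight.
\begin{itemize}
\item[{\rm(a)}] If $X_n\leadsto Y$, then $M=\sup_tY_t$ is finite, $W(X_n)\Rightarrow M$, and $\E\,\A f(M)=0$ for $f\in\mathcal F$.
\item[{\rm(b)}] If $|b(X_n)|\to\infty$, then $W(X_n)\Rightarrow0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Y^n$ be the compound Poisson process with rate $1/h_n$ and jumps $X_n$, and let a bar denote the running supremum. If $K_n\to\infty$ slowly enough, the rate of jumps below $-K_n$ tends to $\Pi\{-\infty\}$, and the characteristics of the remaining, independent, part of $Y^n$ converge to those of the unkilled version of $Y$. For L\'evy processes, convergence of characteristics implies convergence in the Skorokhod topology \cite[Corollary VII.3.6]{JS}. Therefore $(Y^n_t,\bar Y^n_t)\Rightarrow(Y_t,\bar Y_t)$ in $[-\infty,\infty)\times[0,\infty)$.

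Now $W(X_n)\eqd\max(\bar Y^n_t,Y^n_t+W(X_n))$, with $W(X_n)$ independent of $Y^n$. So every limit point $L$ satisfies $L\eqd\max(\bar Y_t,Y_t+L)$, and $M$ is finite. A nonzero L\'evy process with finite supremum tends to $-\infty$. Letting $t\to\infty$ gives $L\eqd M$.

For $f\in\mathcal F$ the right-hand side of \eqref{bal} is zero. The quotient of $f(x+y)-f(x)-\tau(y)f'(x)$ and $\min(y^2,1)$ extends to a bounded continuous function on $\mathbb R\times[-\infty,\infty]$. Dividing \eqref{bal} by $h_n$ and letting $n\to\infty$ therefore gives $\E\,\A f(M)=0$.

(b) Use the rate $1/(h_n|b(X_n)|)$ instead. Subsequential limits of $Y^n$ are then $Y_t=t$ or $Y_t=-t$. The argument in (a) excludes the first, and gives $L=0$ for the second.
\end{proof}

We finally express \eqref{Jdef} in terms of $U$ and $V$.

\begin{lem}\label{compare}
Let $X=(V-U/\rho)/x$, and let $X'$ be an independent copy. Uniformly in $\rho\in[\frac12,1]$, in $y,K\ge1$ and in all large $x$,
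\[
h(X)\asymp h(X-X')\asymp H(x),\qquad D_X(y)\asymp\frac{D(x,xy)}{x},\qquad
\frac{j_p(x;2K)}{C}\le J_p(X;K)\le Cj_p(x;K).
\]
\end{lem}

\begin{proof}
Clearly $h(X-X')\le4h(X)\le16H(x)$. Choose $x_0\ge1$ such that $V+V'+2U+2U'\le x_0$ with probability at least $\frac12$, and let $x\ge x_0$. By independence,
\[
h(X-X')\ge\tfrac18\E[\min(V^2/x^2,1);V>2x_0],
\]
and likewise with $U$. So $H(x)\le16h(X-X')+8x_0^2/x^2$. Also $x^2h(X-X')$ is bounded away from zero, because $U$ and $V$ are not both constant. This proves the first claim.

For $u\ge1$ we have $\frac12P(U>2xu)\le P(X<-u)\le P(U>xu/2)$. Integrating, and using $P(U>x/2)\le4H(x)$, gives the second claim. The third follows since $X\le V/x$ always, and $X\ge V/2x$ when $V>2x$ and $U/\rho\le x$.
\end{proof}

Because the means are finite, $xH(x)\to0$ as $x\to\infty$.

\section{General heavy-traffic result for single-server queues}\label{sec3}

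We prove Theorem~\ref{thm2}. Suppose first that $W(X_n)\Rightarrow L$. By Lemma~\ref{ident}(b), the sequence $b(X_n)$ is bounded. So \eqref{mu} and \eqref{idle} give, with obvious notation,
\[
J_0(X_n;2K)\le C\,\E[R_n(X_n/2);X_n>2K]\le C\mu_n(K,\infty),\qquad K\ge1.
\]
Tightness and \eqref{firstjump} with $p=0$ now yield \eqref{J}. By \eqref{Jlow}, no limit point of $\Lambda_{X_n}$ has mass at $+\infty$. Hence every subsequence has a further subsequence with $X_n\leadsto Y$, and $\sup_tY_t\eqd L$ by Lemma~\ref{ident}(a).

The converse follows from Lemma~\ref{ident}(a) and the next lemma, in which we do not assume $\E X_n<0$.

\begin{lem}\label{tight}
Let the $X_n$ be integrable and satisfy \eqref{J}, and let $X_n\leadsto Y$ with $\sup_tY_t<\infty$ a.s. Then $\lim_{x\to\infty}\limsup_nP(W(X_n)>x)=0$.
\end{lem}

\begin{proof}
There is an $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
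b+\int_1^K\Pi^+(u)\,du-(1-\eta)\int_1^\infty\Pi^-(u)\,du<-\eta\qquad\text{for all }K\ge1.
\end{equation}
This is trivial when the last integral is infinite. Otherwise $Y$ is not killed, and its mean $b+\int_1^\infty\Pi^+-\int_1^\infty\Pi^-$ is negative since $Y$ tends to $-\infty$. Then any small $\eta$ will do.

We set aside a fraction $\eta$ of the downward movement to absorb the very large steps. Fix $K$ with $\limsup_nJ_0(X_n;K)<\eta/2$, and let $\xi$ be an independent Bernoulli variable with mean $\eta$. Write $X_n=A_n+B_n$, where
\[
A_n=\min(X_n,K)+\xi(X_n+1)^-+\eta h_n,\qquad B_n=(X_n-K)^+-\xi(X_n+1)^--\eta h_n .
\]
Then $W(X_n)\le W(A_n)+W(B_n)$ pathwise.

For large $n$ we have $\E B_n\le(J_0(X_n;K)-\eta)D_{X_n}(\infty)<0$, and $P(X_n>K)\le\frac12$ by \eqref{Jlow}. For $y\ge1$, therefore,
\[
m_{B_n}(y)\ge\eta h_nP(X_n\le K)+\eta\int_1^yP(X_n<-u)\,du\ge\tfrac12\eta D_{X_n}(y).
\]
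The function $y/m_{B_n}(y)$ is nondecreasing, and $B_n^+\le X_n1\{X_n>K\}$. So \eqref{delay} gives $P(W(B_n)>0)\le4J_0(X_n;K)/\eta$.

For $\theta>0$ let $g_\theta(y)=(1-\eta)e^{\theta\min(y,K)}+\eta e^{\theta\max(-1,\min(y,K))}$. Then
\[
h_n^{-1}\log\E\,e^{\theta A_n}\le\theta\eta+h_n^{-1}\E[g_\theta(X_n)-1]\to\theta\eta+\A g_\theta(0).
\]
As $\theta\downarrow0$, the quotient $\A g_\theta(0)/\theta$ tends to the left-hand side of \eqref{eta}; use monotone convergence on $y<-1$ and dominated convergence elsewhere. So there is a $\theta=\theta(K)>0$ with $\E\,e^{\theta A_n}\le1$ for large $n$. The maximal inequality for supermartingales gives $P(W(A_n)>x)\le e^{-\theta x}$. Thus
\[
\limsup_nP(W(X_n)>x)\le e^{-\theta(K)x}+\frac4\eta\limsup_nJ_0(X_n;K).
\]
Let $x\to\infty$, and then $K\to\infty$.
\end{proof}

\section{Heavy-traffic results of the Kingman type}\label{sec4}

\subsection{Load-dependent input}

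We prove Theorem~\ref{thm3}. Suppose that $Y$ has no positive jumps, and let $\psi(\theta)=\log\E\,e^{\theta Y_1}$ for $\theta>0$. It is standard \cite[Section 8.1]{Ky} that $\sup_tY_t$ is finite and not identically zero exactly when $\psi$ has a positive root, and that the supremum is then exponential with this root as its rate. If $X_n\leadsto Y$ for such a $Y$, then
\begin{equation}\label{psi1}
h_n^{-1}\E[e^{\min(X_n,1)}-1]\to\psi(1).
\end{equation}

Assume \eqref{LF}. Since $|e^{\min(y,1)}-1-\tau(y)|\le C\min(y^2,1)$, the sequence $b(X_n)$ is bounded. Every subsequence then has a further subsequence with $X_n\leadsto Y$, where $Y$ has no positive jumps and $\psi(1)=0$. Theorem~\ref{thm2} gives the exponential limit.

Conversely, assume that $\E\,e^{-\theta W(X_n)}\to(1+\theta)^{-1}$. Taking $\theta=1$ and $\theta=2$ in \eqref{transf}, we find $\int(1-e^{-u})^2\mu_n(du)\to0$. Since $b(X_n)$ is bounded, \eqref{mu} and \eqref{idle} give, for $0<\eps\le1$,
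\[
\eps P(X_n>2\eps)/h_n\le CR_n(\eps)P(X_n>2\eps)\le C\mu_n(\eps,\infty)\to0 .
\]
This is the first condition in \eqref{LF}. The second follows from \eqref{J} and the bound $J_0(X_n;1)\le KP(X_n>1)/h_n+J_0(X_n;K)$. Every subsequential limit $Y$ has no positive jumps and an exponential supremum of rate $1$. So $\psi(1)=0$, and the third condition follows from \eqref{psi1}.

\subsection{Fixed input}\label{sec42}

We first note that in \eqref{problem} the function $\Delta$ may be taken continuous. As $\rho\uparrow1$, $W_\rho$ increases to the supremum of a nondegenerate zero-mean random walk, which is infinite. Also $W_\rho$ is pathwise convex, hence continuous, in $1/\rho$. For $\rho$ near $1$, the equation $\E\exp(-W_\rho/\Delta^*)=\E\,e^{-L}$ thus has a unique solution $\Delta^*(\rho)$. This solution is continuous and tends to infinity, and \eqref{problem} implies $\Delta^*\sim\Delta$. After replacing $\Delta$ by $\Delta^*$,
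\begin{equation}\label{cover}
\text{every sequence }x_n\to\infty\text{ is eventually of the form }\Delta(\rho_n)\text{ with }\rho_n\to1 .
\end{equation}

Suppose that \eqref{problem} holds with $L$ exponential, without loss of generality of mean $1$. By Theorem~\ref{thm3}, Lemma~\ref{compare} and \eqref{cover}, we have $j_0(x;2)\to0$ and $P(V>x)=o(H(x))$. For the latter we use that $P(V>x)\le2P(V-U/\rho>x/2)$ for large $x$. Since $j_0(x;1)\le j_0(x;2)+2P(V>x)/H(x)$, condition (K) holds.

Conversely, assume (K). By \eqref{Jlow} and $H(\eps x)\le H(x)/\eps^2$, we have
\begin{equation}\label{Vsmall}
P(V>\eps x)=o(H(x)),\qquad0<\eps\le1 .
\end{equation}
We show that \eqref{lund} has a largest root, which tends to infinity. Let $F_\rho(x)$ be the left-hand side of \eqref{lund} at $\Delta=x$. For fixed $\rho<1$, dominated convergence gives $x(F_\rho(x)-1)\to1-1/\rho<0$ as $x\to\infty$. Next put $X=(V-U)/x$ and $\hat X=(\min(V,x)-U)/x$. By Lemma~\ref{compare} and \eqref{Vsmall}, for large $x$,
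\[
\E\min(\hat X^2,|\hat X|)=D_{\hat X}(\infty)\ge D_X(\infty)-P(V>x)\ge\frac{D(x,\infty)}{Cx}.
\]
On the other hand, $-\E\hat X=\E(V-x)^+/x\le j_0(x;1)D(x,\infty)/x$. Since $e^z\ge1+z+\min(z^2,|z|)/e$, we get $F_1(x)>1$ for every large $x$. For such an $x$, also $F_\rho(x)>1$ when $\rho$ is near $1$. So the largest root $\Delta(\rho)$ exists and tends to infinity.

For $X=(V-U/\rho)/\Delta(\rho)$, the first two conditions in \eqref{LF} follow from \eqref{Vsmall}, (K) and Lemma~\ref{compare}. The third holds because $\min(X,1)$ differs from the exponent in \eqref{lund} only when $V>\Delta$. Thus $W_\rho/\Delta(\rho)$ converges to the exponential law with mean $1$.

\section{Stable regime}\label{sec5}

We complete the proof of Theorem~\ref{thm1} for $s=1$. In this section $\rho_n\to1$, $\Delta_n=\Delta(\rho_n)$ and $X_n=(V-U/\rho_n)/\Delta_n$. By independence, for $0<\eps<u$,
\begin{equation}\label{tails}
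P(X_n>u)\le P(V>u\Delta_n)\le(1+o(1))P(X_n>u-\eps),
\end{equation}
and the same holds with $-X_n$ and $U/\rho_n$ in place of $X_n$ and $V$.

\subsection{Sufficiency of (S)}

Assume (S), take $\Delta P(V>\Delta)\sim1-\rho$, and put $t_n=1/P(V>\Delta_n)$. Then $t_nP(X_n>u)\to u^{-\alpha}$, $t_nP(X_n<-u)\to ru^{-\alpha}$ and $t_n\E X_n\to-1$. By Karamata's theorem \cite{BGT}, the upper limits of
\[
t_n\E\min(X_n^2,\eps^2),\qquad t_n\E[|X_n|;|X_n|>K],\qquad j_0(\Delta_n;K)
\]
are at most $C\eps^{2-\alpha}$, $CK^{1-\alpha}$ and $CK^{1-\alpha}$, respectively. Hence \eqref{J} holds, $t_nh_n$ has a positive finite limit, and $X_n\leadsto Y$ with $Y$ a linear time change of $Z_t-t$. Theorem~\ref{thm2} gives $W(X_n)\Rightarrow M_{\alpha,r}$.

This limit is not exponential, since (S) implies $H(x)\asymp P(V>x)$, so that \eqref{Vsmall} and hence (K) fail.

\subsection{Rigidity}\label{sec52}

Assume \eqref{problem} with $L$ not exponential, and arrange \eqref{cover}. Let $Y$ be any subsequential limit provided by Theorem~\ref{thm2}. It has positive jumps, for otherwise $L$ would be exponential.

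For $c\ge0$ put $X_n^c=X_n-ch_nU$. This corresponds to the load $\rho_n^c$ given by $1/\rho_n^c=1/\rho_n+ch_n\Delta_n$, and $\rho_n^c\to1$ because $xH(x)\to0$. If $g$ is Lipschitz, and continuously differentiable near $0$, dominated convergence gives
\[
h_n^{-1}\E[g(X_n^c)-g(X_n)]\to-cg'(0).
\]
So $X_n^c\leadsto(Y_t-ct)_{t\ge0}$. Since $W(X_n^c)\le W(X_n)$, Lemma~\ref{ident} shows that $W_{\rho_n^c}/\Delta_n$ converges in distribution to $M_c=\sup_t(Y_t-ct)$. But also $W_{\rho_n^c}/\Delta(\rho_n^c)\Rightarrow L$. Taking a limit point $k(c)$ of the necessarily bounded ratio $\Delta(\rho_n^c)/\Delta_n$, and using the last assertion of Lemma~\ref{ident}(a), we obtain
\begin{equation}\label{rigid}
M_c\eqd k(c)L,\qquad\E\,\A f(M_c)=c\,\E f'(M_c),\qquad c\ge0,\ f\in\mathcal F .
\end{equation}
We call a process with positive jumps that satisfies \eqref{rigid} \emph{$L$-rigid}. This property is not affected by a linear time change of $Y$ or by a change of scale of $L$.

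\begin{lem}\label{riglem}
\begin{itemize}
\item[{\rm(a)}] If $Y$ is $L$-rigid, then $\Pi^+(u)=\Pi^+(1)u^{-\alpha}$, where $\alpha\in(0,2)$ depends only on $L$.
\item[{\rm(b)}] Let $\alpha>1$. Two $L$-rigid processes with $\sigma=0$, $\Pi^+(u)=u^{-\alpha}$ and $\Pi^-(u)\le Cu^{-\alpha}$ have the same $\Pi^-$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For every $t>0$ we have $M_c\le\max(\bar Y_t,M_0-ct)$, so $M_c\to0$ as $c\to\infty$. For $f\in\mathcal F$ the function $\A f$ is bounded and continuous, with $\A f(0)=\int f'(u)\Pi^+(u)\,du$. Hence \eqref{rigid} gives
\begin{equation}\label{light}
c\,\E g(k(c)L)\to\int_0^\infty g(u)\Pi^+(u)\,du,\qquad c\to\infty,\quad g\in C_c^\infty(0,\infty).
\end{equation}
The function $k$ is nonincreasing and tends to $0$. It is continuous on $(0,\infty)$ because $M_c$ is convex in $c$, and it is positive by \eqref{light}.

Given $\lambda>0$, we can thus choose, for large $c$, a $c'$ with $k(c')=\lambda k(c)$, and then $c'\to\infty$. Apply \eqref{light} at $c'$ to $g$, and at $c$ to $g(\lambda\,\cdot)$. Taking first a nonzero $g\ge0$ supported near $0$, we see that $c'/c$ has a limit $\kappa(\lambda)\in(0,\infty)$. For general $g$ we then get $\int g(u)\Pi^+(u)\,du=\kappa(\lambda)\int g(\lambda u)\Pi^+(u)\,du$. By right-continuity,
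\[
\lambda\Pi^+(\lambda u)=\kappa(\lambda)\Pi^+(u),\qquad\lambda,u>0 .
\]
A nonzero monotone function with this property is a multiple of a power $u^{-\alpha}$, and $0<\alpha<2$ since $\Pi$ is a L\'evy measure. Finally, \eqref{light} shows that $\E g(\lambda kL)/\E g(kL)\to\lambda^{\alpha-1}$ as $k\downarrow0$, for nonzero $g\ge0$. So $L$ determines $\alpha$.

(b) Both processes have finite means. With $w_\pm(u)=\int_u^\infty\Pi^\pm(v)\,dv$, the generator of the first is
\[
\A f(x)=(\E Y_1)f'(x)+\int_0^\infty f''(x+u)w_+(u)\,du+\int_0^\infty f''(x-u)w_-(u)\,du .
\]
We mark the second process by a tilde and put $w=w_--\tilde w_-$, so that $|w(u)|\le Cu^{1-\alpha}$. For large $c$ choose $\tilde c$ with $\tilde k(\tilde c)=k(c)$. When the two identities \eqref{rigid} are subtracted, the positive jumps cancel. We find, for $f\in C_c^\infty(0,\infty)$,
\begin{equation}\label{diff}
\E\,G(M_c)=d_c\,\E f'(M_c),\qquad G(x)=\int_0^\infty f''(x-u)w(u)\,du,
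\end{equation}
with a number $d_c$ that does not depend on $f$. The function $G$ is continuous, vanishes near $0$, and tends to $0$ at infinity.

We claim that $\sup_ccP(M_c>\eps)<\infty$ for each $\eps>0$. To see this, use \eqref{rigid} with $0\le f'\le1$, $f'=1$ on $[\eps,K]$ and $|f''|\le4/\eps$. Since $\int\min(y^2,|y|)\Pi(dy)<\infty$, the function $\A f$ is bounded uniformly in $K$, and we may let $K\to\infty$. By uniform approximation, it follows that \eqref{light} also holds for $g=G$.

Multiply \eqref{diff} by $c$ and let $c\to\infty$. By Fubini's theorem and integration by parts,
\begin{align*}
c\,\E\,G(M_c)&\to\alpha(\alpha+1)\int_0^\infty f(z)\int_0^\infty\frac{w(u)}{(z+u)^{\alpha+2}}\,du\,dz,\\
c\,\E f'(M_c)&\to\alpha\int_0^\infty f(z)z^{-\alpha-1}\,dz .
\end{align*}
Hence $d_c$ has a finite limit $d$, and
\[
(\alpha+1)\int_0^\infty\frac{w(u)}{(z+u)^{\alpha+2}}\,du=d\,z^{-\alpha-1},\qquad z>0 .
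\]
The left-hand side is $O(z^{-2\alpha})$ as $z\to\infty$, so $d=0$. Up to a constant factor, it is also the Laplace transform of $t^{\alpha+1}\int_0^\infty e^{-tu}w(u)\,du$. Two applications of the uniqueness theorem for Laplace transforms give $w=0$.
\end{proof}

\subsection{Necessity of (S)}

We keep the assumptions of Subsection~\ref{sec52}. Let $x_n\to\infty$, and write $x_n=\Delta_n$ by \eqref{cover}. Along a subsequence, $X_n\leadsto Y$ with $Y$ being $L$-rigid. By \eqref{tails} and Lemma~\ref{riglem}(a),
\[
P(V>ux_n)/h_n\to\Pi^+(1)u^{-\alpha}>0,\qquad u>0 .
\]
The index $\alpha$ does not depend on the sequence. So $P(V>x)$ is regularly varying with index $-\alpha$, and for large $x$
\begin{equation}\label{dom}
P(U>x)\le H(x)\le CP(V>x).
\end{equation}

Since $\E V<\infty$, we have $\alpha\ge1$. Suppose $\alpha=1$. For each fixed $i\ge0$, \eqref{dom} gives $D(x,2^{i+1}x)\le C(i+1)xP(V>x)$ for large $x$, with $C$ independent of $i$. Therefore
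\[
\liminf_{x\to\infty}\E\Big[\frac V{D(x,V)};\,2^ix<V\le2^{i+1}x\Big]\ge\frac1{2C(i+1)} .
\]
Summing over $i$ gives $j_0(x;K)\to\infty$ for every $K$, which contradicts \eqref{J}. So $1<\alpha<2$.

By \eqref{dom}, every subsequential limit has $\Pi^-(u)\le Cu^{-\alpha}$. It also has $\sigma=0$, because
\[
\limsup_nh_n^{-1}\E\min(X_n^2,\eps^2)\le C\eps^2\limsup_nH(\eps x_n)/H(x_n)\le C\eps^{2-\alpha}.
\]
After a linear time change, Lemma~\ref{riglem}(b) applies. It shows that all subsequential limits have the same function $\Pi^-/\Pi^+$. Let $u$ be a continuity point of this function, and let $r<\infty$ be its value there. By \eqref{tails}, $P(U>ux_n)/P(V>ux_n)\to r$ along our subsequence. As $x_n$ was arbitrary, (S) holds.

Finally, suppose that $M_{\alpha,r}$ and $M_{\alpha',r'}$ agree in law up to scale. By the two preceding subsections, the corresponding processes $Z_t-t$ are both $M_{\alpha,r}$-rigid. Lemma~\ref{riglem} gives $\alpha=\alpha'$ and $r=r'$. This proves Theorem~\ref{thm1} for $s=1$.

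\section{Multi-server queues}\label{sec6}

Let $s\ge2$, and let $L$ be finite with $P(L>0)>0$. We shall show that $W^{(s)}_\rho/\Delta\Rightarrow L$ if and only if $W_\rho/\Delta\Rightarrow L$. This completes the proof of Theorem~\ref{thm1}. We work along a sequence $\rho_n\to1$ and mostly omit $n$.

Customer $i\in\mathbb Z$ has service time $sV_i$, and customer $i+1$ arrives $T_i=U_i/\rho$ later. Let $w_{i,1}\le\dots\le w_{i,s}$ be the stationary workloads of the servers found by customer $i$, and let $\bar w_i$ be their average. Then $W^{(s)}_\rho=w_{0,1}$, and
\begin{equation}\label{avg}
\bar w_{i+1}=\bar w_i+V_i-T_i+I_i,\qquad0\le I_i\le T_i,
\end{equation}
where $I_i>0$ only if $w_{i+1,1}=0$. With $S_m=\sum_{i=-m}^{-1}(V_i-T_i)$ and $W_\rho=\sup_{m\ge0}S_m$, this gives $\bar w_0\ge W_\rho$.

As observed by Kiefer and Wolfowitz \cite{KW}, the spread $\beta_i=\sum_l(w_{i,s}-w_{i,l})$ satisfies $\beta_{i+1}\le\max(\beta_i-sV_i,(s-1)sV_i)$. Therefore
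\begin{equation}\label{spread}
0\le\bar w_0-W^{(s)}_\rho\le\beta_0\le s\sup_{k\ge1}\big((s-1)V_{-k}-V_{-k+1}-\dots-V_{-1}\big).
\end{equation}
The right-hand side is finite a.s.\ and does not depend on $\rho$. Thus either convergence forces $\Delta\to\infty$, and we may replace $W^{(s)}_\rho$ by $\bar w_0$. The equivalence now follows from two lemmas.

\begin{lem}
If $W_\rho/\Delta\Rightarrow L$, then $\bar w_0/\Delta$ is tight.
\end{lem}

\begin{proof}
If not, then along a subsequence there are $K_n\to\infty$ for which $P(\bar w_0>2sK_n\Delta)$ is bounded away from zero. By Theorem~\ref{thm2} we may assume that $X_n=(V-U/\rho)/\Delta\leadsto Y$, with $\sup_tY_t$ finite.

Modify the queue so that customer $i$ adds $s\min(V_i,K_n\Delta)$ to the smallest workload, and $s(V_i-K_n\Delta)^+$ to all workloads. By monotonicity of the workload recursion, this increases the ordered workloads. In the modified system, started empty, any two workloads differ by at most $sK_n\Delta$. So their average is at most $sK_n\Delta$ after each step in which a server idles. In all other steps, the average divided by $\Delta$ moves by the corresponding copy of
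\[
\tilde X_n=X_n+(s-1)(V/\Delta-K_n)^+ .
\]
Hence $\bar w_0/\Delta\le sK_n+W(\tilde X_n)$.

By \eqref{J}, \eqref{Jlow} and Lemma~\ref{compare}, $P(\tilde X_n\ne X_n)=o(h_n)$, so $\tilde X_n\leadsto Y$. As in Lemma~\ref{compare}, $D_{\tilde X_n}(y)\asymp D(\Delta,\Delta y)/\Delta$. Since $\tilde X_n\le sV/\Delta$, we get $J_0(\tilde X_n;K)\le Cj_0(\Delta;K/s)$ for $K\ge s$. Lemma~\ref{tight} now gives $P(W(\tilde X_n)>sK_n)\to0$, a contradiction.
\end{proof}

\begin{lem}
If $\bar w_0/\Delta$ is tight, then $(\bar w_0-W_\rho)/\Delta\to0$ in probability.
\end{lem}

\begin{proof}
We first bound the idle time that accrues while a given customer is present. Choose $B<\infty$ and $\rho_0<1$ with $s\,\E\min(V,B)>(s-1)/\rho_0$, and let $\rho\ge\rho_0$. Suppose that customer $j$ is still present when customer $j+k$ arrives, and that $w_{j+k,1}=0$. All customers in between have then started service on the other $s-1$ servers, and at most $s-1$ of them are unfinished. Hence
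\[
s\sum_{i=j+1}^{j+k-1}\min(V_i,B)\le s(s-1)B+\frac{s-1}{\rho_0}\sum_{i=j}^{j+k-1}U_i .
\]
By the strong law there is a largest $k=k_j\ge1$ that satisfies this inequality. So the sum of the $I_i$, over those $i\ge j$ for which customer $i+1$ finds customer $j$ present, is at most
\[
\Xi_j=(U_j+\dots+U_{j+k_j-1})/\rho_0 .
\]
The variable $\Xi_j$ is independent of $V_j$, and its law depends on neither $j$ nor $\rho$.

Fix $\eps\in(0,1)$ and $t>0$, and let $m=\lceil t/H(\Delta)\rceil$. Call customer $j$ large if $V_j>\eps\Delta$. The expected number of large customers in $[-2m,-1]$ is at most $2mH(\Delta)/\eps^2$, which is bounded. So the sum $\Xi$ of their $\Xi_j$ is tight. Since $m/\Delta\to\infty$ and $w_{-2m,s}/\Delta$ is tight, with probability tending to one all work found by customer $-2m$ has been completed when customer $-m$ arrives. We restrict attention to this event.

Suppose that some customer in $(-m,0]$ finds an idle server and no large customer. Let $l$ be the last such customer. Then $\bar w_l\le s\eps\Delta$, and \eqref{avg} gives
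\[
\bar w_0\le s\eps\Delta+W_\rho+\Xi .
\]

If there is no such customer, then \eqref{avg} gives $-\bar w_{-m}-\Xi\le S_m\le\bar w_0$. Esseen's inequality \cite{Es} states that a sum of $m$ independent copies of $X$ lies in a given unit interval with probability at most $C(m\,h(X-X'))^{-1/2}$. By Lemma~\ref{compare}, the probability of this second case is therefore at most
\[
2P(\bar w_0>K\Delta)+CKt^{-1/2}+o(1),\qquad K\ge1 .
\]
This is made small by choosing first $K$ and then $t$ large. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\section{Examples}\label{sec7}

\subsection{Example 1: one distribution is arbitrary}

The variable $V$ is in the domain of attraction of the normal law, with constants included, when $\E[V^2;V\le x]$ is slowly varying. This is equivalent to $x^2P(V>x)=o(\E\min(V^2,x^2))$, and it implies $x\,\E[V;V>x]=o(\E\min(V^2,x^2))$; see \cite{BGT}. Since $D(x,V)\ge xH(x)$, condition (K) then holds for every $U$.

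Conversely, if $U$ has finite variance, then $x^2H(x)\asymp\E\min(V^2,x^2)$. By \eqref{Vsmall}, Kingman's law then holds for the GI/G/$s$ queue exactly when $V$ is in the domain of attraction of the normal law.

\subsection{Example 2: a lighter service tail is not enough}

Let $\gamma>0$, and let the tails of $U$ and $V$ be asymptotic to positive multiples of
\[
\frac1{x\log^2x}\qquad\text{and}\qquad\frac1{x\log^2x\,(\log\log x)^\gamma},
\]
respectively. Both tails are regularly varying, and that of $V$ is negligible compared with that of $U$. With $\ell=\log x$ we have $D(x,2^ix)\asymp(1+i)/(\ell(\ell+i))$, so that
\[
j_0(x;1)\asymp\sum_{i\ge0}\frac{\ell}{(1+i)(\ell+i)\log^\gamma(\ell+i)}\asymp(\log\log x)^{1-\gamma}.
\]
For $\gamma>1$ the heavy-traffic limit is exponential. For $\gamma\le1$ no scaling produces a nonzero finite limit.

\subsection{Example 3: nearly deterministic queues}

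Let $V_n$ and $U_n$ be averages of $n$ independent copies of $V$ and $U$, assume that $\sigma_0^2={\rm Var}\,U+{\rm Var}\,V$ is finite, and put $\xi_n=\sqrt n(V_n-U_n/\rho_n)$. If $n(1-\rho_n)\to\beta>0$, then $X_n=\xi_n/\sqrt n\leadsto Y$ with $Y$ a standard Brownian motion with drift $-\beta/\sigma_0^2$. If $\sqrt n(1-\rho_n)\to\beta>0$, then $X_n=\xi_n\leadsto Y$ with $Y$ compound Poisson with $N(-\beta,\sigma_0^2)$ jumps.

Let $p\ge1$. When $\E V^{p+1}<\infty$, the variables $(\xi_n^+)^{p+1}$ are uniformly integrable. This is classical for the normalized sums of the $V$'s, and the normalized sums of the $U$'s have sub-Gaussian lower tails because $U\ge0$. In both regimes, the bound $J_p(X_n;K)\le\E[X_n^{p+1};X_n>K]/h_n$ then verifies the condition of Theorem~\ref{thm4}. The case $p=1$ also gives \eqref{J}. When $\E V^{p+1}=\infty$, we have $J_p=\infty$.

So the $p$th moment converges to that of the exponential law, or of the maximum of the Gaussian random walk, if and only if $\E V^{p+1}<\infty$. The analyticity used in \cite{BJL} to obtain error rates is thus not needed for the convergence itself.

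\section{Conclusions}\label{sec8}

For the GI/G/$s$ queue with finite means, we have determined all heavy-traffic limits of the scaled steady-state waiting time, together with their domains of attraction. Neither depends on $s$. A non-exponential limit forces regular variation and determines both the index and the ratio of the two tails. The exponential limit is governed by condition (K), which requires no regularity. For one server, the same functional decides the interchange of limits and the convergence of moments for arbitrary load-dependent input. We have not treated rates of convergence, moments for $s\ge2$, or a number of servers that grows with the load.

\appendix
\section{Proof of Theorem~\ref{thm4}}\label{appA}

Write $W_n=W(X_n)$ and
\[
Q_n(K)=\int_{(K,\infty)}u^p\mu_n(du)=K^p\mu_n(K,\infty)+\int_K^\infty pu^{p-1}\mu_n(u,\infty)\,du .
\]
We first show that $\E W_n^p\to\E L^p<\infty$ if and only if $\lim_K\limsup_nQ_n(K)=0$. By \eqref{transf} and $W_n\Rightarrow L$, the integrals $\int\min(u,1)\mu_n(du)$ are bounded. So necessity follows from \eqref{firstjump}.

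For sufficiency, split the compound Poisson representation of $W_n$ into the jumps of size at most $K$ and the others. For fixed $K$, the first part has moments of every order bounded in $n$. The second part has a geometric number $N$ of terms, with bounded mean $\mu_n(K,\infty)$. Since $\E N^{\max(p,1)}\le C\,\E N$, its $p$th moment is at most $CQ_n(K)$. This gives $\lim_{x\to\infty}\limsup_n\E[W_n^p;W_n>x]=0$, and hence convergence of the moments.

Next, \eqref{mu} implies
\begin{equation}\label{Qn}
\E[(X_n/2)^pR_n(X_n/2);X_n>2K]\le Q_n(K)\le2\,\E[X_n^pR_n(X_n);X_n>K].
\end{equation}
So it remains to show that $\E\min(I_n,y)\asymp D_{X_n}(y)$ for $y\ge1$ and large $n$, where $I_n=(W_n+X_n)^-$. The upper bound is \eqref{idle}.

For the lower bound, run the stationary Lindley recursion from $W_n$ along the jumps of $Y^n$ up to time $t$. The expected number of steps is $t/h_n$, and the total idle time is at least $-W_n-Y^n_t$. Therefore
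\[
\frac t{h_n}\,\E\min(I_n,1)\ge P(W_n+Y^n_t<-1).
\]
Along any subsequence with $X_n\leadsto Y$, the right-hand side eventually exceeds $\frac12$ if $t$ is large, because $Y_t\to-\infty$. Hence $\E\min(I_n,1)\ge h_n/C$ for large $n$. Now choose $K_0\ge1$ with $P(W_n\le K_0)\ge\frac12$ for all $n$. Then
\[
\E\min(I_n,y)\ge\tfrac12\int_0^yP(X_n<-u-K_0)\,du\ge\tfrac12\big(D_{X_n}(y)-K_0h_n\big).
\]
The two estimates together give the lower bound. By \eqref{Qn}, $J_p(X_n;2K)/C\le Q_n(K)\le CJ_p(X_n;K)$, which proves the first assertion of Theorem~\ref{thm4}.

The second assertion follows from Lemma~\ref{compare}, \eqref{cover} and the inequalities $j_p(x;K)\le j_p(x;1)\le K^pj_0(x;1)+j_p(x;K)$.

\end{document}
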